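\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle\kappa\rangle}

\begin{document}

\title{On the Boundedness of L\'evy Bases over Convex Ambit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which homogeneous L\'evy bases have bounded paths on the convex subsets of $[0,1]^d$, for every $d\geq3$. The answer is an explicit series test for the L\'evy measure, and it closes the gap left by the entropy conditions of Bass and Pyke and of Adler and Feigin. For $d\geq6$ the test says that the small jumps have a finite moment of order $(d+1)/(d-1)$. Each of the dimensions $3$, $4$ and $5$ requires a different and stronger condition. The proof confines the basis to a thin layer around the boundary of the ambit set and measures the information needed to locate that layer. As an application, we find the exact tail condition under which randomly weighted points have convex discrepancy of the usual order.
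\end{abstract}

\section{Introduction}

The L\'evy--It\^o theorem states that the compensated jumps of a L\'evy process can be summed uniformly over the subintervals of $[0,1]$. For a homogeneous L\'evy basis $L$ on $\R^d$ with characteristic triplet $(\gamma,b,\nu)$, a natural counterpart of the intervals is the family $\mathcal K$ of non-empty compact convex subsets of $\II=[0,1]^d$. One then asks for which triplets $L$ has a version with
\begin{equation}\label{bounded}
\sup_{A\in\mathcal K}|L(A)|<\infty\quad\text{almost surely.}
\end{equation}
This decides whether $L$ can be evaluated on all convex ambit sets at once, including those chosen after the noise has been observed.

The entropy of $\mathcal K$ has order $\varepsilon^{-(d-1)/2}$ \cite{Bronshtein,Dudley74}, which imposes no restriction on $L$ when $d\leq2$. For $d\geq3$, Dudley \cite{Dudley79} proved that \eqref{bounded} fails for Gaussian white noise. Bass and Pyke \cite{BassPyke} and Adler and Feigin \cite{AdlerFeigin} took up the problem for bases with jumps in 1984, and gave sufficient conditions in terms of entropy. For $\alpha$-stable bases on $\mathcal K$ these amount to $\alpha<\beta$, where throughout the paper
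\[
n:=d-1,\qquad \beta:=\frac{d+1}{d-1}=1+\frac2n .
\]
To describe what remained open, put
\begin{equation}\label{mu}
a_j:=2^{-j},\qquad \mu_j:=a_j^{\beta}\,\nu\{s:a_{j+1}<|s|\leq a_j\},\qquad j\geq0 .
\end{equation}
For $d\geq4$, a Poisson process of large intensity $\lambda$ has convex discrepancy of order $\lambda^{1/\beta}$; see \cite{Stute,Dudley82,DudleyBook}. Applied to one size of jumps at a time, this shows that $\sum_j\mu_j^{1/\beta}<\infty$ is sufficient for \eqref{bounded} and that $\sup_j\mu_j<\infty$ is necessary. More recently, Bednorz and Martynek \cite{BM} characterized the suprema of general infinitely divisible processes by chaining functionals. These functionals still have to be evaluated for each index set. To our knowledge, no necessary and sufficient condition on $\nu$ was known for $\mathcal K$ in any dimension $d\geq3$.

The goal of this paper is to give such a condition. We prove that \eqref{bounded} holds if and only if $b=0$ and
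\begin{equation}\label{test}
\begin{aligned}
&\sum_k\Big(\sum_{j\geq k}\mu_j\Big)^{2/3}<\infty &&(d=3),\qquad
&&\sum_j\mu_j^{6/7}<\infty &&(d=4),\\
&\sum_j\mu_j\sqrt{\log(e+1/\mu_j)}<\infty &&(d=5),
&&\int_{|s|\leq1}|s|^{\beta}\nu(\dd s)<\infty &&(d\geq6).
\end{aligned}
\end{equation}

One step of our proof resembles an idea of Sauri \cite{Sauri}, continued in \cite{MS}. To study the flux of an ambit field, he splits a stochastic integral into a tame interior part and a part carried by a parallel set of the boundary of the ambit set. The second part is governed by the volume of this layer and by the small jumps of $L$. In those papers the ambit set is fixed, and \eqref{bounded} is not considered. Here the set depends on $L$, so the layer may contain far more jumps than its volume suggests. We deal with this by locating the layer from a noisy copy of the distance function of the set (Lemma \ref{layer}). We then show that jumps of all sizes share one bounded supply of information (Lemma \ref{info}).

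Several ingredients are borrowed. Describing a convex set from a surrounding surface goes back to Dudley \cite{Dudley74}. Chaining with relative entropy or mutual information appears in \cite{AB,AAV}. The sharing of a quadratic budget among scales, and the multiscale construction used for $d=3$, come from the matching theorems of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, Leighton and Shor \cite{LS} and Talagrand \cite{Talagrand}.

The paper is arranged as follows. Section 2 fixes the notation. The main results are stated in Section 3, together with an informal explanation and some examples. Section 4 applies them to weighted empirical processes. The proofs are given in Section 5. Appendix A contains the information inequalities, and Appendix B a device for making a random graph convex.

\section{Preliminaries and basic notation}

From now on $d\geq3$. The letters $c$ and $C$ denote positive constants that depend only on $d$, and $\asymp$ means equality up to such constants. We write $|A|$ for Lebesgue measure.

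\subsection{L\'evy bases}

By the L\'evy--It\^o decomposition \cite{Pedersen},
\begin{equation}\label{LI}
L=\gamma\,\mathrm{Leb}+W+L_{\mathrm{big}}+\sum_{j\geq0}L_j ,
\end{equation}
with independent terms. Here $W$ is Gaussian white noise with variance $b^2$, $L_{\mathrm{big}}$ collects the jumps of modulus larger than $1$, and $L_j$ is the compensated sum of the jumps with modulus in $(a_{j+1},a_j]$. On $\II$, all the terms except $W$ are finite signed measures.

Let $\mathcal P\subset\mathcal K$ be the countable family of polytopes with rational vertices, and put $\|X\|:=\sup_{A\in\mathcal P}|X(A)|$. Every member of $\mathcal K$ is a decreasing limit of members of $\mathcal P$. For a finite signed measure, $\|X\|$ is therefore also the supremum over $\mathcal K$.

Given a finitely supported sequence $\mu=(\mu_j)_{j\geq0}$ of non-negative numbers, let $N_j$ be independent Poisson processes on $\R^d$ with intensities $\lambda_j:=a_j^{-\beta}\mu_j$. Their points $p$ carry independent fair signs $\epsilon$. We set
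\[
M_j:=\sum_{(p,\epsilon)\in N_j}\epsilon\,\delta_p,\qquad M:=\sum_ja_jM_j,\qquad S(\mu):=\E\|M\| .
\]
Adding an independent centred term does not decrease an expected norm, so $S$ is non-decreasing in each $\mu_j$. Moreover, for integers $r\geq0$,
\begin{equation}\label{scaling}
2^{-r}S(\mu)=S(\mu'),\qquad\text{where }\mu'_{j+r}=2^{-r\beta}\mu_j\text{ and }\mu'_j=0\text{ for }j<r.
\end{equation}
We also use the contraction principle: for fair signs $\epsilon_i$, the quantity $\E\|\sum\epsilon_is_i\delta_{p_i}\|$ is non-decreasing in each $|s_i|$ \cite[Chapter 4]{LT}.

\subsection{Geometrical preliminaries}

For $A\in\mathcal K$, let $d_A$ be the distance to $A$, $\Pi_A$ the metric projection, and $f_A:=d_A^2/2$. The sublevel sets of $f_A$ are the parallel sets of $A$. The function $f_A$ is $C^1$ with $\nabla f_A(y)=y-\Pi_A(y)$, and both $\Pi_A$ and $\nabla f_A$ are $1$-Lipschitz.

Let $F$ be one of the $2d$ faces of $[-1,2]^d$, and identify its hyperplane with $\R^n$. Multiply the restriction of $f_A$ to this hyperplane by a fixed smooth function that equals $1$ near $[-1,2]^n$ and is supported in $(-2,3)^n$. Extend the product with period $5$. The resulting function $f_{A,F}$ has $W^{2,\infty}$ norm at most $C$.

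Let $(e_\kappa)_{\kappa\in\mathbb Z^n}$ be the real trigonometric basis, in which $e_\kappa$ and $e_{-\kappa}$ are the cosine and the sine of the same frequency. Let $\theta_\kappa(A)\in\R^{2d}$ collect the $\kappa$th coefficients of the $2d$ functions $f_{A,F}$. With $\la:=1\vee|\kappa|$, Parseval's identity gives
\begin{equation}\label{budget}
\sum_\kappa\la^4|\theta_\kappa(A)|^2\leq C,\qquad A\in\mathcal K .
\end{equation}
Given positive numbers $v=(v_\kappa)$ indexed by a finite set of frequencies, an \emph{observation} of $A$ is
\[
Y^v:=\big(\theta_\kappa(A)+\sqrt{v_\kappa}\,Z_\kappa\big)_\kappa .
\]
The $Z_\kappa$ are independent standard normal vectors, independent of $A$ and of the $N_j$. Mutual information is denoted by $\MI(\cdot\,;\cdot)$.

\section{Boundedness theorems for L\'evy bases}

\subsection{An intuitive description}

This subsection is heuristic and is not used in the proofs. Consider jumps of size $a$ and intensity $\lambda$ near a curved boundary. To capture a jump at distance $h^2$ while keeping the curvature bounded, we add a bump of height $h^2$ and width at least $h$. If the bump may spread out to radius $Rh$, the least value of the integral of its squared Hessian is about $h^n/\vartheta(R)$, where
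\begin{equation}\label{theta}
\vartheta(R):=R^{4-n}\ \ (n=2,3),\qquad \vartheta(R):=\log(eR)\ \ (n=4),\qquad\vartheta(R):=1\ \ (n\geq5).
\end{equation}
Hessians of bumps with independent signs add in mean square, so convexity acts as a bound on the sum of these costs. A capture pays when $h^n\leq a\vartheta(R)$. The bumps stay apart when $\lambda h^2(Rh)^n\leq1$. Turning both relations into equalities and computing the gain $a\lambda h^2$ produces the terms of \eqref{test} for $d\geq4$. For $d=3$ all smaller jumps contribute at each scale, in a Gaussian manner. The change at $d=5$ reflects the fact that $n=4$ is the critical dimension of the bi-Laplacian.

\subsection{The main theorems}

For $0\leq x\leq1$ let
\[
\Gamma_3(x):=x^{2/3},\quad\Gamma_4(x):=x^{6/7},\quad\Gamma_5(x):=x\sqrt{\log(e/x)},\quad\Gamma_d(x):=x\ \ (d\geq6),
\]
with $\Gamma_5(0)=0$. For a non-negative sequence $\mu$, put
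\[
x_j:=\begin{cases}1\wedge\sum_{i\geq j}\mu_i,&d=3,\\ 1\wedge\mu_j,&d\geq4,\end{cases}
\qquad\qquad\Sigma(\mu):=\sum_{j\geq0}\Gamma_d(x_j).
\]
For the sequence \eqref{mu}, condition \eqref{test} is equivalent to $\Sigma(\mu)<\infty$.

\begin{theorem}[{\bf Series test}]\label{main}
Let $d\geq3$, let $L$ be a homogeneous L\'evy basis with triplet $(\gamma,b,\nu)$, and define $\mu$ by \eqref{mu}.
\begin{description}
\item[i)] If $b=0$ and $\Sigma(\mu)<\infty$, then almost surely the series \eqref{LI} converges uniformly on $\mathcal K$. Its sum is a version of $L$ that is bounded on $\mathcal K$, is continuous along decreasing sequences and has limits along increasing sequences.
\item[ii)] Otherwise $\sup_{A\in\mathcal P}|L(A)|=\infty$ almost surely.
\end{description}
\end{theorem}

This is deduced from the following estimate, whose constants do not depend on the L\'evy measure.

\begin{theorem}[{\bf Uniform bounds}]\label{quant}
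There is $C_d>0$ such that, for every finitely supported $\mu$,
\begin{description}
\item[i)] if $\Sigma(\mu)<1$, then $S(\mu)\leq C_d$;
\item[ii)] if $\Sigma(\mu)\geq C_d$, then $S(\mu)\geq1/C_d$.
\end{description}
\end{theorem}

\begin{remark}
The test depends on $\nu$ only through the law of the moduli of the small jumps. No symmetry or regular variation is assumed.
\end{remark}

\subsection{Examples}

\subsubsection*{Stable distributions}
For an $\alpha$-stable basis with $\alpha<2$, the numbers $\mu_j$ have order $2^{j(\alpha-\beta)}$. Hence \eqref{bounded} holds if and only if $\alpha<\beta$. In particular it fails at the critical index $\alpha=(d+1)/(d-1)$ for every $d\geq4$.

\subsubsection*{Logarithmic corrections}
Let $b=0$, and let $\nu$ be a L\'evy measure with density $|s|^{-1-\beta}\log^{-\tau}(1/|s|)$ near the origin. Then $\mu_j$ has order $j^{-\tau}$. Boundedness holds exactly when $\tau>5/2$ for $d=3$, when $\tau>7/6$ for $d=4$, and when $\tau>1$ for $d\geq5$. If instead $\mu_j$ has order $j^{-1}\log^{-\tau}j$, the condition is $\tau>3/2$ for $d=5$ and $\tau>1$ for $d\geq6$.

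\section{Weighted empirical processes}

Let $U_1,U_2,\dots$ be independent and uniform on $\II$. Let $\xi_1,\xi_2,\dots$ be independent copies of a centred random variable $\xi$, independent of the $U_i$. Put
\[
D_N:=\E\sup_{A\in\mathcal K}\Big|\sum_{i\leq N}\xi_i\mathbf 1_A(U_i)\Big|,\qquad m_i:=2^{i\beta}\,\PP(2^{i-1}<|\xi|\leq2^i).
\]
For $d\geq4$ and bounded non-zero weights, $D_N$ has order $N^{1/\beta}$. General multiplier inequalities, such as that of Han and Wellner \cite{HW}, preserve this order when $\int_0^\infty\PP(|\xi|>t)^{1/\beta}\dd t<\infty$. For convex sets the exact condition is weaker.

\begin{theorem}\label{weights}
\begin{description}
\item[i)] Let $d\geq4$. Then $D_N=O(N^{(d-1)/(d+1)})$ if and only if $\sum_{i\geq1}\Gamma_d(1\wedge m_i)<\infty$. For $d\geq6$ this means $\E|\xi|^{(d+1)/(d-1)}<\infty$.
\item[ii)] If $d=3$ and $\xi$ is a fair sign, then $D_N\asymp\sqrt N(\log N)^{3/4}$ for $N\geq2$.
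\end{description}
\end{theorem}

\begin{remark}
The exponent $3/4$ is that of \cite{LS}, and discrepancy estimates of this type are developed in \cite{Talagrand}. Part ii) is included as an illustration, with no claim of priority.
\end{remark}

\section{Proofs}

We first fix the scales and construct the boundary layer. We then prove the two halves of Theorem \ref{quant}, and finally deduce Theorems \ref{main} and \ref{weights}.

\subsection{Preliminary results on the scales}

Each $\Gamma_d$ is increasing, and
\begin{equation}\label{Gamma}
s\,\Gamma_d(x)\leq\Gamma_d(sx)\leq\sqrt s\,\Gamma_d(x),\qquad 0\leq s,x\leq1 .
\end{equation}
To an index $j\geq0$ and a level $x\in(0,1]$ we attach the scales $R\geq1$, $h$ and $K$ defined by
\begin{equation}\label{scales}
xR^n\vartheta(R)^\beta=1,\qquad h^n=a_j\vartheta(R),\qquad K=\frac1{Rh},
\end{equation}
with $\vartheta$ as in \eqref{theta}. Put $\Gamma^*(x):=x\vartheta(R)^{2/n}=R^{-n}\vartheta(R)^{-1}\leq1$. With $\lambda=a_j^{-\beta}x$, we have
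\begin{equation}\label{identities}
a_j\lambda h^2=a_jK^n=\Gamma^*(x),\qquad\lambda h^{n+2}=R^{-n}.
\end{equation}
For $d\neq5$, solving for $R$ gives $\Gamma^*=\Gamma_d$. For $d=5$ we have $\log(eR)\asymp\log(e/x)$, so $\Gamma^*\asymp\Gamma_5$.

We shall need a regularized form of $(x_j)$. Set $\bar x_0:=1$ and $\bar x_j:=\max(x_j,2^{-1/2}\bar x_{j-1})$, and call $j\geq1$ a \emph{record} if $\bar x_j=x_j$. Between records $\bar x_j$ decays geometrically, so \eqref{Gamma} gives
\begin{equation}\label{records}
\Sigma(\mu)\leq\sum_{j\geq0}\Gamma_d(\bar x_j)\leq C\Big(1+\sum_{j\text{ record}}\Gamma_d(x_j)\Big).
\end{equation}
Let $R_j,h_j,K_j$ be the scales of $(j,\bar x_j)$. For $i<j$ we have $\bar x_j\geq2^{-(j-i)/2}\bar x_i$. By \eqref{scales}, $\vartheta(R_j)\leq2^{(j-i)/2}\vartheta(R_i)$. Since $h_0=1$, it follows that
\begin{equation}\label{decay}
h_j^n\leq2^{-(j-i)/2}h_i^n,\qquad h_j\leq1 .
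\end{equation}

\subsection{A boundary layer located from noisy data}

The next lemma plays the role of the decomposition into interior and boundary terms in \cite{Sauri}. The function $\hat w$ is a soft version of the parallel set of $\partial A$ of radius $h^2$. It depends on $A$ only through the observation.

\begin{lemma}\label{layer}
Let $0<h\leq1/2$, and let $Y$ be an observation on the frequencies $|\kappa|\leq1/h$ with $\sum_\kappa v_\kappa\leq Ch^4$. There are a set $\hat A\subset\II$ and a function $\hat w:\II\to[0,1]$, both determined measurably by $Y$, such that $\int_\II\hat w\leq Ch^2$ and
\[
\PP(p\in A\triangle\hat A)\leq C\,\E\hat w(p)
\]
for every non-random $A\in\mathcal K$ and $p\in\II$. In particular $\E|A\triangle\hat A|\leq Ch^2$.
\end{lemma}

\begin{proof}
\textbf{Construction.} Fix a smooth even function $\chi$ on $\R^n$, supported in the unit ball, with $\chi(0)=1$. On a face $F$, put $\hat f:=\sum_\kappa\chi(h\kappa)Y_{\kappa,F}\,e_\kappa$, and let $\nabla_F$ denote the gradient along $F$. In each face choose an $h$-dense set with at most $Ch^{-n}$ points. Enumerate all these points as $y_m$, each labelled by its face. Write $f=f_A$ and
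\[
\rho_m:=1+h^{-2}|\hat f-f|(y_m)+h^{-1}|\nabla_F(\hat f-f)|(y_m).
\]
The mean of $\hat f$ is the convolution of $f_{A,F}$ with an even Schwartz kernel of width $h$ and integral $1$. Hence $\hat f$ has bias $O(h^2)$ and $\nabla_F\hat f$ has bias $O(h)$. Their Gaussian fluctuations have variances $O(h^4)$ and $O(h^2)$. Thus $\E\rho_m^{n+2}\leq C$.

For $p\in\II$ let $G_p(y):=f(y)-|p-y|^2/2$, so that $\nabla G_p(y)=p-\Pi_A(y)$. Put
\[
\Delta_m(p):=h^{-2}|G_p(y_m)|+h^{-1}|\nabla_FG_p(y_m)| .
\]
Define $\hat G_p$ and $\hat\Delta_m$ in the same way with $\hat f$ in place of $f$. Then $|\hat\Delta_m-\Delta_m|\leq\rho_m$. With $\omega(r):=(1+r)^{-n-2}$, set
\[
\hat A:=\{p\in\II:\hat G_p(y_m)\leq0\text{ for all }m\},\qquad\hat w(p):=1\wedge\sum_m\omega(\hat\Delta_m(p)).
\]

\textbf{Volume of the layer.} Consider the map $p\mapsto(h^{-1}\nabla_F\hat G_p(y_m),\,h^{-2}\hat G_p(y_m))$. The vector $\nabla_F\hat G_p(y_m)$ is a translate of the coordinates of $p$ parallel to $F$. The derivative of $\hat G_p(y_m)$ in the remaining coordinate has constant sign and modulus at least $1$ on $\II$. So the map is injective, with Jacobian at least $h^{-n-2}$. This gives $\int_\II\omega(\hat\Delta_m)\leq Ch^{n+2}$, and summing over $m$ gives $\int_\II\hat w\leq Ch^2$.

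\textbf{Misclassified points.} We claim that if $p\in A\triangle\hat A$, then $\Delta_m(p)\leq4\rho_m$ for some $m$.

Let $p\in A\setminus\hat A$. Then $G_p(y_m)>-\rho_mh^2$ for some $m$. By convexity of $A$, we have $|p-y|^2\geq d_A(y)^2+|p-\Pi_A(y)|^2$, that is, $G_p\leq-|\nabla G_p|^2/2$. Therefore $\Delta_m(p)\leq\rho_m+\sqrt{2\rho_m}\leq3\rho_m$.

Let $p\in\hat A\setminus A$ and $\delta:=d_A(p)$. The ray from $\Pi_A(p)$ through $p$ leaves $[-1,2]^d$ at a point $y^*$ with $|y^*-p|\geq1$ and $\Pi_A(y^*)=\Pi_A(p)$. Thus $G_p(y^*)\geq\delta$ and $|\nabla G_p(y^*)|=\delta$. Take $y_m$ on the same face with $|y_m-y^*|\leq h$. Since $\nabla G_p$ is $1$-Lipschitz and $\hat G_p(y_m)\leq0$,
\[
\tfrac12(\delta-h^2)\leq G_p(y_m)\leq\rho_mh^2 .
\]
Hence $\delta\leq3\rho_mh^2$, $|G_p(y_m)|\leq\rho_mh^2$ and $|\nabla G_p(y_m)|\leq\delta+h\leq3\rho_mh$. This proves the claim.

\textbf{Conclusion.} Put $w_m:=\omega(\Delta_m(p))$ and $w:=1\wedge\sum_mw_m$. The claim, a union bound and Markov's inequality give $\PP(p\in A\triangle\hat A)\leq Cw$. On the other hand, $\omega(\hat\Delta_m(p))\geq w_m\,\omega(\rho_m)$. Let $\bar\rho:=\sum w_m\rho_m/\sum w_m$. As $\omega$ is convex, two applications of Jensen's inequality give
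\[
\E\hat w(p)\geq w\,\E\omega(\bar\rho)\geq w\,\omega(\E\bar\rho)\geq cw .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{quant} i)}

By symmetry and monotone convergence, it suffices to prove $\E M(A)\leq C$ when $A$ is a function of $(N_j)$ with finitely many values in $\mathcal P$. Since $\Sigma(\mu)<1$, the truncation at $1$ in the definition of $x_j$ is inactive.

Let $Y$ be an observation of $A$ as in Lemma \ref{layer}. Apply that lemma conditionally on $(N_j)$, and then Lemma \ref{DV} in Appendix A. This bounds the boundary term:
\begin{equation}\label{boundary}
\E|M_j(A)-M_j(\hat A)|\leq C\,\E\sum_{p\in N_j\cap\II}\hat w(p)\leq C\big(\MI(N_j;Y)+\lambda_jh^2\big).
\end{equation}
It remains to choose the observations and to control $M_j(\hat A)$.

\subsubsection*{The case $d\geq4$}

Fix $j$ with $\mu_j>0$. Write $a=a_j$ and $\lambda=\lambda_j$, and let $R,h,K$ be the scales of $(j,\mu_j)$. If $h>1/2$, then $a\,\E M_j(A)\leq a\lambda\leq4\Gamma^*(\mu_j)$. Otherwise let $m^*$ be the largest integer with $2^{m^*}h\leq1/2$. For $0\leq m\leq m^*$, put
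\[
h^{(m)}:=2^mh,\qquad K^{(m)}:=1\vee2^{-m}K,\qquad t_m:=2^{j-nm}.
\]
Let $Y_m$ be an observation on $|\kappa|\leq1/h^{(m)}$ with variances
\[
v_\kappa=t_m^{-1}(|\kappa|\vee K^{(m)})^{-4}.
\]
We have $1\leq1/(K^{(m)}h^{(m)})\leq R$. Comparison with an integral gives
\[
\sum_{|\kappa|\leq1/h^{(m)}}(|\kappa|\vee K^{(m)})^{-4}\leq C(h^{(m)})^{4-n}\vartheta(R).
\]
Also $t_m^{-1}=(h^{(m)})^n/\vartheta(R)$. So Lemma \ref{layer} applies to $Y_m$ at scale $h^{(m)}$, and yields a set $\hat A_m$. Put $\hat A_{m^*+1}:=\emptyset$. Then $\E|\hat A_m\triangle\hat A_{m+1}|\leq C4^mh^2$ for $0\leq m\leq m^*$.

The variances increase with $m$. We may therefore obtain $Y_{m+1}$ from $Y_m$ by deleting coordinates and adding independent noise. In that case $\MI(N_j;(Y_m,Y_{m+1}))=\MI(N_j;Y_m)$. Lemma \ref{DV}, with $\tau a=2^{-5m/2}$, gives
\[
\E\big[M_j(\hat A_m)-M_j(\hat A_{m+1})\big]\leq2^{5m/2}\MI(N_j;Y_m)+C2^{-m/2}\lambda h^2 .
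\]

Let $Y^{[t]}$ be the observation with variances $t^{-1}\la^{-4}$, on a fixed ball that contains the frequencies used for all $j$. Put $Q_{j,m}:=t_m^{-1}\MI(N_j;Y^{[t_m]})$. We have
\begin{equation}\label{logsum}
\sum_{|\kappa|\leq T}\log(T/\la)\leq CT^n,\qquad T\geq1,
\end{equation}
and this sum vanishes for $T=1$. Hence Lemma \ref{info} ii) gives
\[
\MI(N_j;Y_m)\leq t_mQ_{j,m}+C2^{-nm}K^n .
\]
Now add \eqref{boundary} for $\hat A_0$ to the estimates of the increments. Since $at_m=2^{-nm}$ and $n\geq3$, \eqref{identities} yields
\[
a_j\E M_j(A)\leq C\Gamma^*(\mu_j)+C\sum_{m\geq0}2^{-m/2}Q_{j,m}.
\]
By Lemma \ref{info} iii), $\sum_jQ_{j,m}\leq C$ for each $m$. Summing over $j$ gives $\E M(A)\leq C$.

\subsubsection*{The case $d=3$}

Here we treat all the smaller jumps together at each scale. The scales of $(k,\bar x_k)$ are
\[
h_k^2=2^{-k}\bar x_k^{-1/3},\qquad K_k=2^{k/2}\bar x_k^{1/3}.
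\]
Thus $K_0=1$, $K_{k+1}\geq2^{1/3}K_k$, $h_2\geq1/2$, and $h_k\leq1/2$ for $k\geq3$. For $k\geq3$, let $Y_k$ be observations with independent noises, on $|\kappa|\leq1/h_k$, with
\[
v_\kappa=2^{-k}K_k^{-1}(|\kappa|\vee K_k)^{-3}.
\]
Then $\sum v_\kappa\leq C2^{-k}K_k^{-2}=Ch_k^4$, and Lemma \ref{layer} yields sets $\hat A_k$. Put $\MI_k:=\MI(A;Y_k)$, $\hat A_2:=\emptyset$ and $\MI_2:=0$.

Compare $v$ with
\[
v'_\kappa:=2^{-k}\la^{-4}\max(K_k/\la,\la/K_k).
\]
The ratio $v'_\kappa/v_\kappa$ equals $(1\vee K_k/\la)^5$. By Lemma \ref{info} i), ii) and \eqref{logsum},
\[
2^{-k}\MI_k\leq C\bar x_k^{2/3}+\sum_\kappa\la^4\,\E|\theta_\kappa(A)|^2\min(K_k/\la,\la/K_k).
\]
The $K_k$ grow geometrically, so the minimum has a bounded sum over $k$. By \eqref{budget} and \eqref{records}, $\sum_k2^{-k}\MI_k\leq C$.

The indices $j\leq2$ contribute at most $\sum_{j\leq2}a_j\lambda_j\leq C$ to $\E M(A)$. For the others,
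\[
\sum_{j\geq3}a_jM_j(A)=\sum_{j\geq3}a_j\big[M_j(A)-M_j(\hat A_j)\big]+\sum_{k\geq3}\sum_{j\geq k}a_j\big[M_j(\hat A_k)-M_j(\hat A_{k-1})\big].
\]
By \eqref{boundary}, the $j$th term of the first sum has mean at most $C(2^{-j}\MI_j+\bar x_j^{2/3})$. For the second sum, use Lemma \ref{DV} with $\tau=2^k$ and the observations $Y_k$ and $Y_{k-1}$, which are conditionally independent given $A$. Its $k$th term has mean at most
\[
2^{-k}(\MI_k+\MI_{k-1})+C2^kx_k(h_k^2+h_{k-1}^2)\leq2^{-k}(\MI_k+\MI_{k-1})+C\big(\bar x_k^{2/3}+\bar x_{k-1}^{2/3}\big).
\]
Here we used $x_k\leq\min(\bar x_k,\bar x_{k-1})$. All these bounds have a sum at most $C$.\qed

\subsection{Proof of Theorem \ref{quant} ii)}

Suppose that $\Sigma(\mu)$ exceeds a large constant. By \eqref{records}, some residue class modulo $4n$ contains a finite set $\mathcal J$ of records with
\begin{equation}\label{J}
1\leq\sum_{j\in\mathcal J}\Gamma^*(x_j)\leq2 .
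\end{equation}
Put $\delta_j:=\varepsilon h_j^2$, where $\varepsilon\in(0,1/10)$ will be chosen small, depending only on $d$. The other constants below do not depend on $\varepsilon$. By \eqref{decay}, $\delta_j\leq\varepsilon$, and $\delta_j\leq\delta_i/16$ for $i<j$ in $\mathcal J$.

Write points of $\R^d$ as $(y,z)\in\R^n\times\R$. In increasing order of $j\in\mathcal J$, we shall construct independent, centred, stationary smooth fields $g_j$ on $\R^n$. Put
\[
u_{<j}(y):=|y|^2+\sum_{i\in\mathcal J,\,i<j}g_i(y),\qquad g:=\sum_{j\in\mathcal J}g_j,\qquad u(y):=|y|^2+g(y).
\]
Let $A$ be the convex subset of $B:=[0,1]^n\times[-2,n+2]$ associated with $g$ in Lemma \ref{convexify} of Appendix B. Above good points it agrees with the epigraph of $u$. Since $B$ is a union of $n+4$ unit cubes, $\E M(A)\leq(n+4)S(\mu)$. It is therefore enough to show that $\E M(A)\geq c\varepsilon$.

\subsubsection*{The case $d\geq4$}

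By monotonicity of $S$, we may assume that $\mu_j=x_j$ for $j\in\mathcal J$ and that $\mu_j=0$ otherwise.

Fix a smooth $\Psi:\R^n\to[0,1]$ that equals $1$ for $|y|\leq1/2$ and $0$ for $|y|\geq1$. Define
\[
\Psi_j:=\Psi(\cdot/R_j)\ \ (n=3),\qquad\Psi_j:=\frac1{q+1}\sum_{l=0}^q\Psi(2^{-l}\cdot)\ \ (n=4),\qquad\Psi_j:=\Psi\ \ (n\geq5),
\]
where $q=\lfloor\log_2R_j\rfloor$. For $n=4$ the Hessians of the summands live on disjoint annuli and have equal $L^2$ norms. Thus, in all cases,
\[
\Psi_j(0)=1,\qquad\int\Psi_j^2\leq CR_j^n,\qquad\|D^2\Psi_j\|_\infty\leq C,\qquad\int|D^2\Psi_j|^2\leq C/\vartheta(R_j).
\]

Call a point $(y,z)$ of $N_j$ \emph{selected} if $|z-u_{<j}(y)|<\delta_j$. Let $\Xi_j$ be the set of pairs $(y,\epsilon)$ coming from selected points, and put
\[
g_j:=-2\delta_j\sum_{(y,\epsilon)\in\Xi_j}\epsilon\,\Psi_j\big((\cdot-y)/h_j\big).
\]
Given $(N_i)_{i<j}$, the set $\Xi_j$ is a Poisson process of intensity $2\delta_j\lambda_j$ with fair signs. So the $\Xi_j$ are independent, and the $g_j$ have the announced properties. By \eqref{identities},
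\begin{equation}\label{variances}
\E g_j(0)^2\leq C\delta_j^3\lambda_jh_j^nR_j^n=C\varepsilon\delta_j^2,\qquad
\E|D^2g_j(0)|^2\leq\frac{C\delta_j^3\lambda_jh_j^{n-4}}{\vartheta(R_j)}=C\varepsilon^3\Gamma^*(x_j).
\end{equation}
The Hessian of a single bump is bounded by $C\varepsilon$.

Consider a selected point $(y,z)$ of $N_j$ with $y\in[0,1]^n$ and sign $\epsilon$. Let a prime indicate that its own bump has been removed. Suppose that
\begin{equation}\label{three}
\Big|\sum_{i\geq j}g_i'(y)\Big|<\delta_j,\qquad\Big|\sum_{i<j}g_i(y)\Big|\leq1,\qquad\mathcal M|D^2g'|(y)\leq\eta/2,
\end{equation}
with $\mathcal M$ and $\eta$ as in Appendix B. For small $\varepsilon$, the point $y$ is then good, $(y,z)\in B$, and
\[
|u(y)-u_{<j}(y)+2\delta_j\epsilon|<\delta_j .
\]
Hence $(y,z)\in A$ if $\epsilon=1$, and $(y,z)\notin A$ if $\epsilon=-1$.

By Mecke's formula \cite[Theorem 4.1]{LP}, the expected number of such selected points violating \eqref{three} is $2\delta_j\lambda_j$ times the probability that the unmodified fields violate it at the origin. By \eqref{J}, \eqref{variances}, Chebyshev's inequality and \eqref{maximal}, this probability is at most $C\varepsilon$. We take $\varepsilon$ so small that it is at most $1/4$.

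Given $(N_i)_{i<j}$, the unselected part of $N_j$ is symmetric and independent of $A$. It contributes nothing to $\E M_j(A)$. The signs of the selected points above $[0,1]^n$ have a centred sum, so we may replace $\mathbf 1_A$ by $\mathbf 1_A-\frac12$ at these points. A point then contributes $\frac12$ if \eqref{three} holds, and at least $-\frac12$ otherwise. Therefore
\[
\E M(A)\geq\sum_{j\in\mathcal J}a_j\cdot2\delta_j\lambda_j\Big(\frac12-\frac14\Big)=\frac\varepsilon2\sum_{j\in\mathcal J}\Gamma^*(x_j)\geq\frac\varepsilon2 .
\]

\subsubsection*{The case $d=3$}

For $k\in\mathcal J$ we have $K_k\geq1$. Choose an integer $H_k^{-1}\in[K_k,2K_k]$. Tile the torus $[0,1)^2$ by squares $Q$ of side $H_k$, shifted uniformly at random and independently for each $k$. Let $Q^\circ$ be the concentric square of half the side. Let $\psi_Q$ be a rescaled copy of a fixed smooth bump with values in $[0,1]$, equal to $1$ on $Q^\circ$, supported in $Q$ and extended periodically. Define
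\[
T_Q:=\{(y,z):y\in Q^\circ,\ |z-u_{<k}(y)|<\delta_k\},\qquad g_k:=-2\delta_k\sum_Q\epsilon_Q\psi_Q ,
\]
where $\epsilon_Q$ is the sign of $M(T_Q)$, with ties broken by independent fair coins.

On $T_Q$ we have $\epsilon_Q\,(z-u_{<k}(y)-g_k(y))>\delta_k$. All later slabs, and the graph of $u$, lie within vertical distance $2\delta_k/15$ of the graph of $u_{<k}+g_k$. Hence the slabs are pairwise disjoint, and $\epsilon_Q(z-u(y))>0$ on $T_Q$. They are also contained in $B$.

Condition on the shifts and fix a pattern of signs. This determines the slabs and the set $A$. The event that this pattern occurs is an intersection of independent events of probability $1/2$, one for each slab. So the signs are independent and fair, and the $g_k$ have the announced properties.

Given this event, $M$ is centred outside the slabs. In a slab of level $k$, the positions of the points remain uniform. Thus $M$ has conditional mean $\epsilon_Q\,\ell_k\,\mathrm{Leb}/|T_Q|$ there, where $\ell_k$ is the mean of $|M(T)|$ for a fixed set $T$ of volume $|T_Q|=\delta_kH_k^2/2$. Since $\E\epsilon_Q=0$ and $A$ agrees with the epigraph of $u$ above good points,
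\begin{equation}\label{slabs}
\E M(A)=\sum_{k\in\mathcal J}\ell_k\,\E\sum_Q\epsilon_Q\Big(\frac{|A\cap T_Q|}{|T_Q|}-\frac12\Big)\geq\sum_{k\in\mathcal J}\ell_kH_k^{-2}\Big(\frac12-4\,\PP(0\text{ is not good})\Big).
\end{equation}
Now
\[
|D^2g_k|^2\leq C\delta_k^2K_k^4=C\varepsilon^2R_k^{-4}=C\varepsilon^2\Gamma^*(x_k).
\]
By \eqref{J} and \eqref{maximal}, the probability in \eqref{slabs} is at most $1/16$ for small $\varepsilon$.

Finally, the variable $X=\sum_{j\geq k}a_jM_j(T)$ has variance
\[
V\geq x_k|T|\geq\varepsilon x_kh_k^4R_k^2/8=\varepsilon a_k^2/8,
\]
and its fourth moment is at most $3V^2+a_k^2V$. By Jensen's and H\"older's inequalities,
\[
\ell_k\geq\E|X|\geq V(3V+a_k^2)^{-1/2}\geq c\varepsilon a_k .
\]
Inserting this into \eqref{slabs} and using \eqref{identities} and \eqref{J}, we get $\E M(A)\geq c\varepsilon\sum_ka_kK_k^2\geq c\varepsilon$.\qed

\subsection{Proof of Theorems \ref{main} and \ref{weights}}

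\begin{proof}[Proof of Theorem \ref{main}]
Let $L'$ be an independent copy of $L$, and put $X_j:=L_j-L_j'$. Let $\mu^{J,J'}$ equal $2\mu_j$ for $J\leq j\leq J'$ and $0$ otherwise. By the contraction principle,
\begin{equation}\label{reduction}
\tfrac12S(\mu^{J,J'})\leq\E\Big\|\sum_{j=J}^{J'}X_j\Big\|\leq S(\mu^{J,J'}).
\end{equation}

\textbf{Boundedness.} Suppose that $b=0$ and $\Sigma(\mu)<\infty$. Fix an integer $r\geq0$. For $J\geq r$, shift $\mu^{J,J'}$ by $r$ places to the left and multiply it by $2^{r\beta}$. If $J$ is large, the new sequence has $\Sigma<1$ for every $J'$. This follows from \eqref{Gamma}. When $d=3$ we also use $Jx_J^{2/3}\to0$, which holds because $(x_j^{2/3})$ is monotone and summable. By Theorem \ref{quant} i), \eqref{scaling}, \eqref{reduction} and Jensen's inequality,
\[
\sup_{J'\geq J}\E\Big\|\sum_{j=J}^{J'}L_j\Big\|\leq C2^{-r}.
\]
The norm is a submartingale in $J'$ and $r$ is arbitrary. Doob's inequality shows that $\sum_jL_j$ is almost surely uniformly Cauchy on $\mathcal K$. The path properties in i) hold for finite signed measures and pass to uniform limits.

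\textbf{Unboundedness.} Suppose that $b>0$. By \cite{Dudley79} and the Gaussian zero--one law, white noise is almost surely unbounded on the convex subsets of $[0,1]^3$. Taking products with $[0,1]^{d-3}$, and using that $\mathcal P$ is dense in $\mathcal K$ in measure, we get $\|W-W'\|=\infty$ almost surely. If $\PP(\|L\|<\infty)>0$, then conditioning on $L-W$ would give $\PP(\|W-W'\|<\infty)>0$, which is impossible.

Suppose now that $b=0$ and $\Sigma(\mu)=\infty$. Fix $r$, shift $\mu^{0,J}$ by $r$ places to the right and multiply it by $2^{-r\beta}$. By \eqref{Gamma}, the new sequence has $\Sigma\geq C_d$ for large $J$. Put $V_J:=\|\sum_{j\leq J}X_j\|$. Theorem \ref{quant} ii), \eqref{scaling} and \eqref{reduction} give $\E V_J\geq c2^r$ for large $J$. Hence $\E V_J\to\infty$.

Adding a jump of size $s$ changes $V_J$ by at most $|s|$. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} gives
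\[
\mathrm{Var}\,V_J\leq2\int_{|s|\leq1}s^2\nu(\dd s),
\]
so $V_J\to\infty$ in probability. The rest of $L-L'$ is independent and symmetric, and therefore $\PP(\|L-L'\|>t)\geq\frac12\PP(V_J>t)$ for all $t$ and $J$. Thus $\|L-L'\|=\infty$ with probability at least $1/2$. This is a tail event for the sequence $(X_j)$, so its probability is $1$. Finally, $\PP(\|L\|<\infty)^2\leq\PP(\|L-L'\|<\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Symmetrizing $\xi$ changes $D_N$ by at most a factor $2$. The sequence $D_N$ is non-decreasing and subadditive. Hence, up to constants, we may replace $N$ by a Poisson variable whose mean is comparable to $N$.

For i), take the mean $2^{r\beta}$ with $r$ an integer, and divide the sum by $2^r$. By contraction, the weights with $1<|\xi|\leq2^r$ contribute an amount comparable to $S(\mu^{(r)})$, where $\mu_j^{(r)}=m_{r-j}$ for $0\leq j<r$. The weights with $|\xi|\leq1$ contribute at most $C$, by contraction, \eqref{scaling} and Theorem \ref{quant} i). Those with $|\xi|>2^r$ contribute at most
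\[
2^{r(\beta-1)}\E\big[|\xi|;|\xi|>2^r\big]\leq\E|\xi|^\beta .
\]

If the series in i) converges, then $\E|\xi|^\beta<\infty$. Moreover, by \eqref{Gamma}, a single rescaling \eqref{scaling} makes $\Sigma<1$ for all the sequences $\mu^{(r)}$. So $S(\mu^{(r)})$ is bounded. If the series diverges, then after any fixed rescaling $\Sigma$ tends to infinity with $r$. By Theorem \ref{quant} ii), $S(\mu^{(r)})\to\infty$. The remaining weights are independent and symmetric, so they cannot decrease the expected norm.

For ii), we have $2^{-j}D_N\asymp S(\mu)$, where the only non-zero entry of $\mu$ is $\mu_j=4^{-j}N$. Then $\Sigma(\mu)=(j+1)(1\wedge4^{-j}N)^{2/3}$. Choose $j$ so that $2^j$ is within a factor $2$ of $t\sqrt N(\log N)^{3/4}$. For fixed $t$ and large $N$, this gives $\Sigma(\mu)\asymp t^{-4/3}$. Apply Theorem \ref{quant} i) with $t$ large and Theorem \ref{quant} ii) with $t$ small.
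\end{proof}

\section*{Appendix A}

\subsection*{Information inequalities}

We use the chain rule, the data processing inequality and the following consequence of the Donsker--Varadhan formula; see \cite{PW}. For random elements $X,Y$ and a measurable function $\Phi$ for which the terms are integrable,
\begin{equation}\label{DVformula}
\E\Phi(X,Y)\leq\MI(X;Y)+\E\Lambda(Y),\qquad\Lambda(y):=\log\E e^{\Phi(X,y)}.
\end{equation}
We also use that $\MI(X;(Y,Y'))\leq\MI(X;Y)+\MI(X;Y')$ when $Y$ and $Y'$ are conditionally independent given $X$.

Throughout, $A$ is a function of $(N_j)$ with finitely many values. Hence the mutual information between an observation and $A$, or any subfamily of $(N_j)$, is finite.

\begin{lemma}\label{DV}
Let $\varphi:\II\to[-1,1]$ be determined measurably by a random element $Y$. Let $\mathcal J$ be a finite set of indices, and let $\tau>0$ satisfy $\tau a_j\leq1$ for all $j\in\mathcal J$. Then
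\[
\E\sum_{j\in\mathcal J}a_j\int_\II\varphi\,\dd M_j\leq\frac1\tau\,\MI\big((N_j)_{j\in\mathcal J};Y\big)+\tau\sum_{j\in\mathcal J}a_j^2\lambda_j\,\E\int_\II|\varphi| .
\]
If $\varphi\geq0$, then also
\[
\E\sum_{p\in N_j\cap\II}\varphi(p)\leq\MI(N_j;Y)+2\lambda_j\E\int_\II\varphi .
\]
\end{lemma}

\begin{proof}
Apply \eqref{DVformula} with $\Phi=\tau\sum_ja_j\int\varphi\,\dd M_j$ and with $\Phi=\sum_p\varphi(p)$. The corresponding functions $\Lambda$ are $\sum_j\lambda_j\int(\cosh(\tau a_j\varphi)-1)$ and $\lambda_j\int(e^\varphi-1)$. Conclude by $\cosh s-1\leq s^2$ on $[-1,1]$ and $e^s-1\leq2s$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{info}
\begin{description}
\item[i)] $\MI(A;Y^v)\leq\frac12\sum_\kappa\E|\theta_\kappa(A)|^2/v_\kappa$.
\item[ii)] Let $v\leq v'$, and let $X$ be either $A$ or one of the $N_j$. Then
\[
\MI(X;Y^v)\leq\MI(X;Y^{v'})+d\sum_\kappa\log(v'_\kappa/v_\kappa).
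\]
\item[iii)] Let $Y^{[t]}$ have variances $t^{-1}\la^{-4}$ on a fixed finite set of frequencies. Then, for every $t>0$,
\[
\sum_{j\geq0}\frac{\MI(N_j;Y^{[2^jt]})}{2^jt}\leq C .
\]
\end{description}
\end{lemma}

\begin{proof}
The information in i) is at most the mean relative entropy of the conditional law of $Y^v$ given $A$ with respect to the law of the noise. This mean equals the right-hand side.

For ii), realize $Y^{v'}$ as $Y^v$ plus independent noise. The quantity $\MI(A;Y^v)$ is the differential entropy of $Y^v$ minus that of its noise. Adding independent noise does not decrease differential entropy, and each frequency has $2d$ coordinates. This proves ii) for $X=A$. For $X=N_j$, write
\[
\MI(N_j;Y^v)=\MI(A;Y^v)-\MI(A;Y^v\mid N_j),
\]
and note that $\MI(A;Y^v\mid N_j)\geq\MI(A;Y^{v'}\mid N_j)$.

For iii), put $N_{<j}:=(N_i)_{i<j}$ and $\Phi_j(s):=s^{-1}\MI(A;Y^{[s]}\mid N_{<j})$. By i) and \eqref{budget}, $\Phi_0\leq C$. The average of two conditionally independent copies of $Y^{[s]}$ is a copy of $Y^{[2s]}$. Hence $\Phi_j(2s)\leq\Phi_j(s)$. Since $N_j$ is independent of $N_{<j}$, and the observation depends on the Poisson processes only through $A$, the chain rule gives
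\[
\frac{\MI(N_j;Y^{[s]})}s\leq\frac{\MI(N_j;Y^{[s]}\mid N_{<j})}s=\Phi_j(s)-\Phi_{j+1}(s)\leq\Phi_j(s)-\Phi_{j+1}(2s).
\]
Take $s=2^jt$. The sum over $j$ telescopes and is at most $\Phi_0(t)$.
\end{proof}

\section*{Appendix B}

\subsection*{Making a random graph convex}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^n$. We use two known facts. First, by \cite{BH}, there is $c_n$ such that every $g\in C^2(\R^n)$ satisfies
\begin{equation}\label{pointwise}
|g(y')-g(y)-\nabla g(y)\cdot(y'-y)|\leq c_n|y'-y|^2\big(\mathcal M|D^2g|(y)+\mathcal M|D^2g|(y')\big).
\end{equation}
Second, if $g$ is a stationary $C^2$ random field, the ergodic form of the maximal theorem \cite{Calderon} gives
\begin{equation}\label{maximal}
\PP\big(\mathcal M|D^2g|(y)>r\big)\leq Cr^{-2}\,\E|D^2g(0)|^2 .
\end{equation}
Put $\eta:=1/(2c_n)$, and call $y\in[0,1]^n$ \emph{good} if $\mathcal M|D^2g|(y)\leq\eta$.

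\begin{lemma}\label{convexify}
Let $g\in C^2(\R^n)$, $u(y)=|y|^2+g(y)$ and $B=[0,1]^n\times[-2,n+2]$. There is a compact convex set $A\subset B$, possibly empty and depending measurably on $g$, with the following property. If $(y,z)\in B$ and $y$ is good, then $(y,z)\in A$ if and only if $z\geq u(y)$.
\end{lemma}

\begin{proof}
The good points form a compact set, because $\mathcal M|D^2g|$ is lower semicontinuous. Let $\hat u$ be the supremum of the affine functions tangent to $u$ at good points. Put $A:=\{(y,z)\in B:z\geq\hat u(y)\}$, which is compact and convex. If $y$ and $y'$ are good, then \eqref{pointwise} gives
\[
u(y')\geq u(y)+\nabla u(y)\cdot(y'-y).
\]
Hence $\hat u=u$ at every good point.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AdlerFeigin} R. J. Adler and P. D. Feigin. On the cadlaguity of random measures. \emph{Ann. Probab.}, 12:615--630, 1984.
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica}, 4:259--264, 1984.
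\bibitem{AAV} A. Asadi, E. Abbe and S. Verd\'u. Chaining mutual information and tightening generalization bounds. \emph{Adv. Neural Inf. Process. Syst.}, 31, 2018.
\bibitem{AB} J.-Y. Audibert and O. Bousquet. Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.}, 8:863--889, 2007.
\bibitem{BassPyke} R. F. Bass and R. Pyke. The existence of set-indexed L\'evy processes. \emph{Z. Wahrsch. Verw. Gebiete}, 66:157--172, 1984.
\bibitem{BM} W. Bednorz and R. Martynek. The suprema of infinitely divisible processes. \emph{Ann. Probab.}, 50:397--417, 2022.
\bibitem{BH} B. Bojarski and P. Haj{\l}asz. Pointwise inequalities for Sobolev functions and some applications. \emph{Studia Math.}, 106:77--92, 1993.
\bibitem{Bronshtein} E. M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17:393--398, 1976.
\bibitem{Calderon} A. P. Calder\'on. Ergodic theory and translation-invariant operators. \emph{Proc. Nat. Acad. Sci. USA}, 59:349--353, 1968.
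\bibitem{Dudley74} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10:227--236, 1974.
\bibitem{Dudley79} R. M. Dudley. Lower layers in $\R^2$ and convex sets in $\R^3$ are not GB classes. In \emph{Probability in Banach Spaces II}, Lecture Notes in Math. 709, 97--102. Springer, 1979.
\bibitem{Dudley82} R. M. Dudley. Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. \emph{Z. Wahrsch. Verw. Gebiete}, 61:355--368, 1982.
\bibitem{DudleyBook} R. M. Dudley. \emph{Uniform Central Limit Theorems}. Cambridge University Press, second edition, 2014.
\bibitem{HW} Q. Han and J. A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.}, 47:2286--2319, 2019.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
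\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica}, 9:161--187, 1989.
\bibitem{MS} J. U. M\'arquez-Urbina and O. Sauri. Local limit theorems for energy fluxes of infinite divisible random fields. arXiv:2307.06288, 2023.
\bibitem{Pedersen} J. Pedersen. The L\'evy--It\^o decomposition of an independently scattered random measure. MaPhySto Research Report, 2003.
\bibitem{PW} Y. Polyanskiy and Y. Wu. \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.
\bibitem{Sauri} O. Sauri. On the divergence and vorticity of vector ambit fields. arXiv:1709.02267, 2017.
\bibitem{Stute} W. Stute. Convergence rates for the isotrope discrepancy. \emph{Ann. Probab.}, 5:707--723, 1977.
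\bibitem{Talagrand} M. Talagrand. Matching theorems and empirical discrepancy computations using majorizing measures. \emph{J. Amer. Math. Soc.}, 7:455--537, 1994.
\end{thebibliography}

\end{document}
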